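# A short proof of the Kahler–Obermaier theorem on nonnegative linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahler and Obermaier found a class of random walk polynomials for which nonnegative linearization of products survives when the two recurrence coefficients are interchanged. We prove their theorem by one short induction that uses only orthogonality and the recurrence relation. The proof needs weaker hypotheses, and it replaces their initial condition by one that is necessary and sufficient.

## 1. Introduction

Let $a_n,c_n>0$ and $a_n+c_n=1$ for $n\ge1$, and put $a_0=1$, $c_0=0$. Define polynomials by $P_{-1}=0$, $P_0=1$ and
$$
xP_n=a_nP_{n+1}+c_nP_{n-1}\qquad(n\ge0). \tag{1}
$$
By Favard's theorem [2], they are orthogonal with respect to a probability measure $\mu$ on $\mathbb R$ with infinite support. This is the only outside result we use.

The sequence $(P_n)$ has *nonnegative linearization* if every product $P_kP_m$ is a linear combination of the $P_n$ with nonnegative coefficients. By orthogonality, this means
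$$
\int P_kP_mP_n\,d\mu\ge0\qquad\text{for all }k,m,n\ge0 .
$$

The *switched* sequence is obtained by interchanging $a_n$ and $c_n$ for all $n\ge1$. Lasser and Obermaier asked whether a sequence and its switch can both have nonnegative linearization, apart from the Chebyshev case $a_n=c_n=\frac12$ (see [3, §1]). Kahler and Obermaier showed that they can.

To state their result, take a sequence $(s_n)_{n\ge1}$ in $(0,1)$ and consider two choices of coefficients:

- **Type I:** $a_n=s_n$ for odd $n$, and $c_n=s_n$ for even $n\ge2$.
- **Type II:** $c_n=s_n$ for odd $n$, and $a_n=s_n$ for even $n\ge2$.

Each type is the switch of the other.

**Theorem A** (Kahler–Obermaier [3, Theorem 2.1]). *Suppose that*
$$
s_2<1-\frac{s_1}{1-s_1}\qquad\text{and}\qquad s_n\le\frac{s_{n-2}}2-2s_{n-1}\quad(n\ge3). \tag{2}
$$
*Then the polynomials of both types have nonnegative linearization.*

The only previous proof we know of is the one in [3]. It invokes a theorem of Młotkowski and Szwarc [5, Theorem 3], which reduces the claim to the positive definiteness of two infinite families of tridiagonal matrices. Positive definiteness is then proved through three lemmas of inequalities and a separate induction for each type. These inductions rest on bounds for the pivots that were found by computer experiment.

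### What is new

We prove Theorem A directly, without the Młotkowski–Szwarc theorem, the lemmas of [3], or any matrices. The same induction serves both types. It gives the following stronger statement.

**Theorem B.** *Suppose that $s_{n+1}\le s_n/4$ for all $n\ge1$. Then the polynomials of type I have nonnegative linearization. Those of type II have it if and only if*
$$
s_1\le(1-s_1)(1-s_2)+s_2s_3. \tag{3}
$$

*Theorem B implies Theorem A.* The second condition in (2) gives $0<s_{n+2}\le s_n/2-2s_{n+1}$, so $s_{n+1}<s_n/4$ for all $n\ge1$. The first condition is equivalent to $s_1<(1-s_1)(1-s_2)$, which implies (3). ∎

The extension is strict: $s_n=4^{-n}$ satisfies the hypothesis of Theorem B and (3), but not (2).

### Sources of the method

Proving nonnegative linearization by propagating positivity through a difference equation in two indices goes back to Askey [1] and Szwarc [8]. The passage from $x$ to $x^2$ is the classical quadratic transformation, used for linearization problems in [5] and, for finite systems, in [7]. Our induction carries a lower bound for each term by a multiple of the preceding one. Obermaier and Szwarc [6, proof of Theorem 1] use such bounds for values of orthogonal polynomials, and related strengthened inductions appear in [3, Remark 3.1] and [7]. The simplification here comes from proving such a bound, inequality (7) below, for the triple integrals themselves.

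## 2. The induction

Put
$$
A_k=a_ka_{k+1},\qquad C_k=c_kc_{k-1},\qquad D_k=A_k+C_k>0\qquad(k\ge0),
$$
where $C_0=C_1=0$. Terms with the coefficient $C_0$ or $C_1$ are omitted below.

Applying (1) twice expresses $x^2P_k$ as a combination of $P_{k+2}$, $P_k$ and $P_{k-2}$. The outer coefficients are $A_k$ and $C_k$, and the three coefficients sum to $1$. Hence
$$
(1-x^2)P_k=A_k(P_k-P_{k+2})-C_k(P_{k-2}-P_k). \tag{4}
$$

**Proposition.** *Polynomials defined by (1) have nonnegative linearization whenever*
$$
D_{k+2}\le A_k\quad(k=0,1)\qquad\text{and}\qquad D_{k+2}\le\tfrac12A_k\quad(k\ge2). \tag{5}
$$

*Proof.* Since $D_{k+2}\le A_k\le D_k$ for every $k$, we have
$$
D_m\le D_{k+2}\le A_k\qquad(m=k+2,k+4,\dots). \tag{6}
$$

Fix $n$ and put $u(k,m)=\int P_kP_mP_n\,d\mu$. Among any three indices, two have the same parity. Since $n$ is arbitrary, it therefore suffices to show that $u(k,m)\ge0$ for $m=k,k+2,k+4,\dots$. We prove this by induction from $k$ to $k+2$, together with the additional claim that, when $k\ge2$,
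$$
D_k\bigl(u(k-2,m)-u(k,m)\bigr)\le D_m\,u(k-2,m)\qquad(m=k,k+2,\dots). \tag{7}
$$

Orthogonality gives $u(0,m)\ge0$. Together with (1) and $P_1=x$, it also gives $u(1,m)\ge0$. This settles $k=0$ and $k=1$.

Assume the claims for some $k\ge0$. Fix $m\in\{k+2,k+4,\dots\}$ and write $u_j=u(j,m)$. By the induction hypothesis, $u_k$ and $u(k,m\pm2)$ are nonnegative. Evaluate $\int(1-x^2)P_kP_mP_n\,d\mu$ in two ways, applying (4) first to $P_k$ and then to $P_m$:
$$
\begin{aligned}
A_k(u_k-u_{k+2})-C_k(u_{k-2}-u_k)&=D_mu_k-A_m\,u(k,m+2)-C_m\,u(k,m-2)\\
&\le D_mu_k .
\end{aligned} \tag{8}
$$

We use twice the following observation. Since $D_mu_k\ge0$, an inequality $\lambda t\le D_mu_k$ with $\lambda\ge0$ remains true when $\lambda$ is replaced by any number in $[0,\lambda]$, whatever the sign of $t$.

If $k\le1$, then $C_k=0$, and (8) says
$$
A_k(u_k-u_{k+2})\le D_mu_k .
$$

If $k\ge2$, then (7) rearranges to $(D_k-D_m)(u_{k-2}-u_k)\le D_mu_k$. By (6), $C_k=D_k-A_k\le D_k-D_m$, so the observation gives $C_k(u_{k-2}-u_k)\le D_mu_k$. Adding this to (8) and halving, we get
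$$
\tfrac12A_k(u_k-u_{k+2})\le D_mu_k .
$$

In both cases, (5) and the observation give
$$
D_{k+2}(u_k-u_{k+2})\le D_mu_k .
$$
This is (7) for $k+2$. By (6), it also gives $u_{k+2}\ge(1-D_m/D_{k+2})\,u_k\ge0$, which completes the induction. ∎

## 3. Proof of Theorem B

We check (5). For $k\ge1$, write $\{k,k+1\}=\{i,j\}$, where $j$ is odd for type I and even for type II. Then $a_j=s_j$ and $a_i=1-s_i$. The product $C_{k+2}=c_{k+1}c_{k+2}$ contains the factor $c_{j+1}=s_{j+1}$, and $A_{k+2}=a_{k+2}a_{k+3}$ contains the factor $a_{j+2}=s_{j+2}$. Therefore
$$
A_k=(1-s_i)s_j,\qquad D_{k+2}\le s_{j+1}+s_{j+2}\le\tfrac5{16}s_j. \tag{9}
$$
If $i\ge2$, then $s_i<\frac14$, so $\frac12A_k>\frac38s_j>D_{k+2}$. This proves (5) for all $k\ge2$ in both types, and also for $k=1$ in type I.

*Type I.* Only $k=0$ remains, and $D_2=c_1c_2+a_2a_3\le s_2+s_3<s_1=A_0$. So the Proposition applies.

*Type II.* Here $A_0=1-s_1$ and $D_2=s_1(1-s_2)+s_2(1-s_3)$, so
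$$
A_0-D_2=(1-s_1)(1-s_2)+s_2s_3-s_1 .
$$
Thus (3) is exactly the case $k=0$ of (5). Moreover, (3) gives $s_1\le1-s_1+\frac1{64}$, so $1-s_1>\frac5{16}$. By (9) with $i=1$ and $j=2$, we get $D_3\le A_1$. Hence the Proposition applies whenever (3) holds.

Conversely, (4) with $k=0$ gives $P_2=1-(1-x^2)/A_0$. Multiply by $P_2$ and use (4) with $k=2$. The coefficient of $P_2$ in $P_2^2$ is then $1-D_2/A_0$, which is negative if (3) fails. ∎

## 4. The examples of Kahler and Obermaier

For completeness, we recover the existence results that [3] derives from Theorem A. They involve the Haar weights $h(n)=1/\int P_n^2\,d\mu$, which satisfy $h(0)=1$ and $h(n+1)/h(n)=a_n/c_{n+1}$. The latter identity follows by evaluating $\int xP_nP_{n+1}\,d\mu$ in two ways.

1. *Every value $c_1=\gamma\in(0,1)\setminus\{\frac12\}$ occurs for a sequence that has nonnegative linearization together with its switch* [3, Theorem 2.2(i)]. Take $s_n=\min(\gamma,1-\gamma)\,q^{n-1}$. Since $s_1<\frac12$, the hypothesis of Theorem B and (3) hold for small $q>0$. One of the two types has $c_1=\gamma$.

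2. *The Haar weights of these examples are not nondecreasing* [3, Theorem 2.3(ii)]. For even $n\ge2$ in type I, and for odd $n$ in type II,
$$
\frac{h(n+1)}{h(n)}=\frac{1-s_n}{1-s_{n+1}}<1 .
$$

3. *For every $\varepsilon>0$ there is such an example with $h(2)=1+\varepsilon$.* For $\varepsilon<1$ this is [3, Theorem 2.4], which answers questions from [4]. Take type II with
$$
s_1=\frac1{1+(1+\varepsilon)(1-t)},\qquad s_n=4^{2-n}t\quad(n\ge2).
$$
As $t\to0$, we have $s_1\to1/(2+\varepsilon)<\frac12$. So the hypothesis of Theorem B and (3) hold for small $t>0$, and
$$
h(2)=\frac{1-s_1}{s_1(1-s_2)}=1+\varepsilon .
$$

## References

[1] R. Askey, *Linearization of the product of orthogonal polynomials*, in: Problems in Analysis (R. C. Gunning, ed.), Princeton University Press, 1970, 131–138.

[2] T. S. Chihara, *An Introduction to Orthogonal Polynomials*, Gordon and Breach, New York, 1978.

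[3] S. Kahler and J. Obermaier, *A new class of orthogonal polynomials*, arXiv:2603.17983 (2026).

[4] S. Kahler and R. Szwarc, *Dual spaces vs. Haar measures of polynomial hypergroups*, arXiv:2212.11229.

[5] W. Młotkowski and R. Szwarc, *Nonnegative linearization for polynomials orthogonal with respect to discrete measures*, Constr. Approx. 17 (2001), 413–429.

[6] J. Obermaier and R. Szwarc, *Orthogonal polynomials of discrete variable and boundedness of Dirichlet kernel*, arXiv:math/0509241 (2005).

[7] L. P. Polzer, *A log-concavity criterion for finite nonnegative linearization*, arXiv:2611.01561 (2026).

[8] R. Szwarc, *Orthogonal polynomials and a discrete boundary value problem I, II*, SIAM J. Math. Anal. 23 (1992), 959–964 and 965–969.
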